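\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Strongly Rainbow Augmenting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Aharoni, Berger, Chudnovsky and Zerbib conjectured that if some sets of disjoint augmenting paths for a matching of size $k$ contain more than $2k$ paths in total, then there is an augmenting path taking at most one edge from each set. We prove this up to a logarithmic factor: $O(k\log k)$ paths suffice in every graph.

The half-integral form of the problem is solved: $k+1$ paths force an augmenting path taking at most two edges from each set, and this is sharp for every even $k$.

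The conjectured bound itself is proved when every set occurs an even number of times, and when the sets share no edges outside the matching. In general it remains open.
\end{abstract}

\maketitle

\section{Introduction}

Woolbright \cite{W} and Brouwer, de Vries and Wieringa \cite{BVW} showed that a Latin square of order $n$ has a partial transversal of size at least $n-\sqrt n$. To carry their method over to rainbow matchings in non-bipartite graphs, Aharoni, Berger, Chudnovsky and Zerbib \cite{ABCZ} made the following conjecture.

\begin{quote}
\emph{Let $F$ be a matching of size $k$, and let each of $H_1,\ldots,H_m$ be a set of vertex-disjoint $F$-augmenting paths. If $\sum_i|H_i|>2k$, then there is an $F$-augmenting path whose edges outside $F$ are taken from distinct sets $H_i$.}
\end{quote}

They call such a path \emph{strongly rainbow}, and they proved the analogous statement for ordinary, non-alternating paths. The case where every $H_i$ is a single path is a theorem of Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{ABCHS}. We do not prove the conjecture in full. What we prove is this:

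\begin{center}
\begin{tabular}{l|c|l}
Sets $H_i$ & Edges taken per set & Sufficient value of $\sum_i|H_i|$\\
\hline
Edge-disjoint outside $F$ & $\leq 1$ & $2k+1$, sharp\\
Arbitrary & $\leq 2$ & $k+1$, sharp for even $k$\\
Of even multiplicity & $\leq 1$ & $2k+1$, sharp for even $k$\\
Arbitrary & $\leq 1$ & $4000\,k\log_2(4k)$
\end{tabular}
\end{center}

The difficulty is that an augmenting path is grown from both of its ends, and the two halves may need the same set. Section~2 treats edge-disjoint families, where the halves can be kept apart one step at a time. In Section~3 we cut an alternating forest into pieces, each of which is extended by at most one edge of each set. This gives the half-integral theorem. In Section~4 the same pieces are combined with random sampling to handle all families.

\section{Edge-disjoint families}

Throughout, $F$ is a matching with $k\geq1$ edges in a finite graph, and $S$ is the set of vertices it does not cover. For $v\notin S$, the \emph{mate} $v'$ is the vertex with $vv'\in F$. Paths do not repeat vertices. An \emph{augmenting path} joins two different vertices of $S$, and its edges are alternately outside and inside $F$.

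\begin{definition}
A \emph{family} is a sequence $\HH=(H_1,\ldots,H_m)$ of sets of vertex-disjoint augmenting paths, and $\|\HH\|=\sum_i|H_i|$. The edges outside $F$ of the paths in $H_i$ get the \emph{color} $i$. An edge used by several sets is replaced by parallel copies, one of each color. A subgraph is \emph{rainbow} if no color occurs twice in it.
\end{definition}

An \emph{even path} from $r$ to $v$ is an alternating path that starts at $r$ with a colored edge and ends at $v$ with an edge of $F$. A single vertex also counts as an even path. Every vertex of an even path other than the first lies on it together with its mate. Two disjoint even paths from $S$ to $u$ and to $v$, joined by a colored edge $uv$, form an augmenting path.

A \emph{run} of color $i$ is a path of $H_i$ with one of its two directions, so there are $2\|\HH\|$ runs. We write a run as
\[x_0,\,y_1,\,x_1,\,\ldots,\,y_r,\,x_r,\,y_{r+1},\]
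where $x_0,y_{r+1}\in S$ and $x_j=y_j'$ for $1\leq j\leq r$. Reversing a run exchanges the $x$-vertices and the $y$-vertices. Since the paths of $H_i$ are disjoint, we get:

\begin{itemize}
\item[$(*)$] Among the runs of one color, a given vertex is an $x$-vertex of at most one, and a $y$-vertex of at most one.
\end{itemize}

The lower bounds in the table come from the origami strips of Aharoni, Briggs, Kim and Kim \cite{ABKK}.

\begin{example}\label{ex:strip}
Let $F=\{u_1v_1,\ldots,u_kv_k\}$ and $S=\{s,t\}$, and consider the paths
\[s,u_1,v_1,u_2,v_2,\ldots,u_k,v_k,t
\quad\text{and}\quad
s,v_1,u_1,v_2,u_2,\ldots,v_k,u_k,t.\]
In their union, an alternating path from $s$ is forced to follow the one it starts on. So these are the only augmenting paths, and each needs $k+1$ colored edges.

Let every $H_i$ consist of one of the two paths. With $k$ copies of each, $\|\HH\|=2k$ and no augmenting path is rainbow. With $k$ even and $k/2$ copies of each, $\|\HH\|=k$ and every augmenting path uses some color at least three times. Finally, take $k$ disjoint strips with one matching edge each, and give every path its own color. This is a family with $\|\HH\|=2k$, no parallel colored edges, and no rainbow augmenting path.
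\end{example}

The claim in the next proof adapts the pebbling argument for disjoint paths in acyclic digraphs \cite{FHW}.

\begin{theorem}\label{thm:simple}
If no edge outside $F$ is used by two of the sets $H_i$, and $\|\HH\|>2k$, then there is a rainbow augmenting path.
\end{theorem}

\begin{proof}
Assume that there is none. We go through the colors $1,\ldots,m$ and build a set $O\supseteq S$ containing at most one end of each edge of $F$. Every $v\in O$ has a time $\tau(v)$. At the start $O=S$ and $\tau=0$.

A \emph{mark at $y$} will be a colored edge $py$, with $p\in O$, whose color is larger than $\tau(p)$. The marks at a vertex will have different colors, and hence different ends $p$. A vertex $v$ is added to $O$ when there are three marks at $v'$, and $\tau(v)$ is the largest of their colors.

\smallskip
\emph{Claim. Let $u,v\in O$ be different, and let $f>\tau(u)$ and $g>\tau(v)$. Then there are disjoint even paths from $S$ to $u$ and to $v$ whose union is rainbow, avoids the colors $f$ and $g$, and has no color above $\max(\tau(u),\tau(v))$. On each path, the vertices at even distance from the start lie in $O$ and have strictly increasing times.}
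\smallskip

We use induction on $\tau(u)+\tau(v)$. If the sum is zero, take trivial paths. Otherwise say $\tau(u)\geq\tau(v)$. Among the three marks at $u'$ there is one, $pu'$ of color $c$, with $p\neq v$ and $c\neq g$. We have $\tau(p)<c\leq\tau(u)$. Apply the claim to $p,v$ and the colors $c,g$. By the condition on times the two paths miss $u$, and so also $u'$. Extend the path to $p$ by $u'$ and $u$. All colors used are at most $\tau(u)<f$, and the claim follows.

Now consider step $i$, where all times are smaller than $i$. For each run of color $i$, let $j$ be the first index with $x_j\notin O$, or $j=r+1$ if there is none. If $y_j\in O$, the claim for $x_{j-1},y_j$ with $f=g=i$ gives a rainbow augmenting path. Hence $j\leq r$, and neither end of $y_jx_j$ is in $O$. Make $x_{j-1}y_j$ a mark at $y_j$. By $(*)$, no vertex gets two marks in one step.

Let $yy'\in F$ have no end in $O$. If there were marks $py$ and $qy'$ of different colors with $p\neq q$, the claim for $p,q$ and these two colors would give a rainbow augmenting path through $p,y,y',q$. So if there are three marks at $y$, there are none at $y'$. We end the step by adding $y'$ to $O$ for every such $y$. After that the edge $yy'$ gets no more marks.

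Thus an edge of $F$ ends up with at most two marks at each end, or with three at one end and none at the other. Each run made a mark, so $2\|\HH\|\leq4k$, a contradiction.
\end{proof}

\section{Frames and zones}

With parallel edges, many runs can pass through the same bottleneck, and blossoms must be dealt with. The first definition isolates what we need from the alternating trees of Edmonds \cite{Ed}.

\begin{definition}
Let $D$ be a graph made of edges of $F$ and colored edges, with a \emph{root} $z$, such that the edges of $F$ in $D$ cover exactly $V(D)\setminus\{z\}$. A vertex is \emph{reachable} if $D$ contains an even path from $z$ to it. We call $D$ a \emph{frame} if for every unreachable vertex $a$, the mate $a'$ is reachable and $aa'$ is a bridge of $D$.
\end{definition}

A frame is connected. For an unreachable vertex $a$, let $D_a$ be the component of $D-aa'$ containing $a'$. It does not contain the root. An even path from the root to a vertex outside $D_a$ misses both $D_a$ and $a$.

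\begin{lemma}\label{lem:frame}
Let $D$ be a frame with root $z$.
\begin{itemize}
\item[(a)] If $x$ is reachable, $yy'\in F$ is disjoint from $D$, and $xy$ is colored, then $D+xy+yy'$ is a frame in which $y'$ is reachable.
\item[(b)] If $e$ is a colored edge between reachable vertices, then $D+e$ is a frame. If $a$ is unreachable in $D$ and $e$ has exactly one end in $D_a$, then $a$ is reachable in $D+e$.
\item[(c)] Let $A$ be a set of unreachable vertices. Delete the edges $aa'$ for $a\in A$, and remove the vertices of $A$ from the resulting components. The graphs obtained, called the \emph{parts}, are frames with roots $z$ and $a'$, $a\in A$. An even path from $z$ to a vertex of a part meets that part in a final segment, which is an even path from the root of the part.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (a) is immediate.

For (b), let $e=xy$ with $x\notin D_a$ and $y\in D_a$. An even path to $y$ ends with an even path $Q$ from $a'$ to $y$ inside $D_a$. Follow an even path to $x$, then $e$, then $Q$ backwards, and then $a'a$. This is an even path to $a$. Consequently, if $a$ is still unreachable in $D+e$, then $aa'$ is still a bridge.

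For (c), the components are arranged as a rooted tree. An even path from $z$ enters a component other than that of $z$ through the corresponding vertex $a'$, and it cannot return to a component it has left. If it visits a vertex of $A$, it leaves the current component with its next edge. This proves the last statement. So reachable vertices stay reachable in their parts, and bridges stay bridges.
\end{proof}

\begin{definition}
Consider a collection of vertex-disjoint frames, called \emph{zones}, such that every vertex of $S$ is the root of one of them. Let $I$ be a linearly ordered set of non-root vertices of zones, no two of them mates. The vertices of $I$ are \emph{inner}, and the other vertices of zones are \emph{outer}. An edge of $F$ is \emph{free} if it has no end in a zone.

A frame $D$ \emph{carries} a zone $Z$ if $V(Z)\subseteq V(D)$, no vertex of $D$ is on a free edge, and the following hold in $D$:
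\begin{itemize}
\item[(i)] every outer vertex of $Z$ is reachable;
\item[(ii)] the root of $Z$ is reachable by an even path missing $I\cap V(Z)$;
\item[(iii)] for each $a\in I\cap V(Z)$, the vertex $a'$ is reachable by an even path missing all vertices of $I\cap V(Z)$ later than $a$.
\end{itemize}
The zones and $I$ form a \emph{zoning} if every zone carries itself. Its \emph{potential} is twice the number of non-free edges of $F$, minus $|I|$.
\end{definition}

The potential is at most $2k$. The \emph{initial zoning} has the single vertices of $S$ as zones, and its potential is zero.

A \emph{stem} of a zone $Z$ is an even path from $S$ to the root of $Z$ that has no other vertex in $Z$ and no vertex on a free edge. If $P$ is a stem of $Z$, then $P\cup Z$ is a frame, rooted in $S$, which carries $Z$.

\begin{lemma}\label{lem:moves}
Let $D$ carry a zone $Z$ of a zoning.
\begin{itemize}
\item[(a)] Let $Y$ consist of one end from each of some free edges. For each $y\in Y$, attach $yy'$ to $Z$ and to $D$ by colored edges from outer vertices of $Z$ to $y$. The edges used for $Z$ and for $D$ may differ. Append $Y$ to $I$. Then the new $D$ carries the new $Z$.
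\item[(b)] Add colored edges between outer vertices of $Z$ to $Z$ and to $D$, again not necessarily the same ones. Remove from $I$ some vertices of $Z$ that are now reachable in both. Then the new $D$ carries the new $Z$.
\item[(c)] Let $A$ be a set of vertices that are unreachable in $Z$. Replace $Z$ by its parts and remove $A$ from $I$. Then $D$ carries every part.
\end{itemize}
In each case we get a zoning, and the potential goes up by one for every vertex added to $I$ or removed from $I$.
\end{lemma}

\begin{proof}
All the new graphs are frames by Lemma~\ref{lem:frame}. In (a) and (b) the old even paths are still there. In (a), each $y'$ is reached by an old even path followed by $y$ and $y'$, and this path misses the rest of $Y$. So the new $D$ carries the new $Z$. Taking $D=Z$ shows that the new $Z$ carries itself.

In (c), each part carries itself by Lemma~\ref{lem:frame}(c). For $D$, only condition (ii) for a part with root $a'$, $a\in A$, needs a proof. Let $c$ be an inner vertex of that part. Every even path to $c'$ in $Z$ contains $a$, so $c$ is later than $a$, by (iii) for $Z$. Now (iii) for $D$ gives an even path to $a'$ missing all such $c$.

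The statement on the potential follows from its definition.
\end{proof}

Fix a zoning and a run $x_0,y_1,x_1,\ldots,y_{r+1}$. Call an index $j\in\{1,\ldots,r\}$ \emph{good} if $x_j$ is the root of a zone, or is an outer vertex in the same zone as $x_{j-1}$. The index $r+1$ is not good. Let $j\geq 1$ be the first index that is not good, and put $x=x_{j-1}$ and $y=y_j$.

The vertex $x$ is outer. We call its zone $Z$ the \emph{source} of the run, and $xy$ the \emph{stopping edge}. The root of $Z$ is one of $x_0,\ldots,x_{j-1}$, and all vertices of the run from that root to $x$ are in $Z$. By $(*)$ we get the property on which everything below depends:

\begin{itemize}
\item[$(**)$] Different runs of the same color have different sources.
\end{itemize}

Since $j$ is not good, $y$ is not the mate of a root. So the run is of exactly one of four types.

\begin{itemize}
\item \emph{Crossing:} $y$ is in a zone other than $Z$ and is reachable there.
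\item \emph{Cutting:} $y$ is in a zone other than $Z$ and is unreachable there. The \emph{target} of the run is $y$.
\item \emph{Growing:} $y$ is on a free edge. The \emph{target} is $y$.
\item \emph{Closing:} $y$ is in $Z$.
\end{itemize}

The target of a closing run is supplied by the next lemma. It is related to the main step in \cite{ABCHS}, where one edge of an augmenting path is shown to enlarge the set of reachable vertices. We need the new vertex to be the same for all frames carrying $Z$.

\begin{lemma}\label{lem:close}
For a closing run with source $Z$ there is an inner vertex $a$ of $Z$, its \emph{target}, with the following property. If $D$ carries $Z$, then $a$ is reachable in $D$, or in $D+e$ for some colored edge $e$ of the run joining two outer vertices of $Z$.
\end{lemma}

\begin{proof}
The root of $Z$ comes before $y$ on the run, so $y$ is not the root and $y'\in V(Z)$. As $j$ is not good, $y'$ is inner. Hence $y$ is outer.

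Among the $x$-vertices from the root of $Z$ to $x$, let $b$ be the last one that is the root or has an inner mate. The segment $Q$ of the run from $b$ to $y$ consists of outer vertices of $Z$. If $b$ is the root, put $a=y'$. Otherwise let $a$ be the later of the two inner vertices $b'$ and $y'$. Then $a'$ is one end of $Q$. By (ii) or (iii), the other end is reachable in $D$ by a path missing $a$.

Suppose that $a$ is unreachable in $D$. Then exactly one end of $Q$ is in $D_a$, so some edge $e$ of $Q$ has exactly one end in $D_a$. The only edge of $F$ with this property is $aa'$, and $a$ is not on $Q$. Thus $e$ is colored, and Lemma~\ref{lem:frame}(b) applies.
\end{proof}

When a zone is cut, its parts can still be reached along disjoint stems.

\begin{lemma}\label{lem:sibling}
Let $Y_1,Y_2$ be different parts obtained by cutting a zone $Z$ at a set $A$ of unreachable vertices, and let $P$ be a stem of $Z$. There is an $a\in A$ with the following property. Let $xa$ be a colored edge, and let $R$ be an even path from $S$ to $x$ that misses $P\cup Z$ and all free edges. Then $Y_1,Y_2$ have stems $P_1,P_2$ such that $P_1\cup Y_1$ and $P_2\cup Y_2$ are disjoint subgraphs of $P\cup Z\cup R+xa$. The vertex $a$ does not depend on $P$.
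\end{lemma}

\begin{proof}
In the rooted tree of parts, one of the two, say $Y_2$, is not an ancestor of the other. Its root is $a'$ for some $a\in A$, and $Y_1$ is disjoint from $Z_a$. Let $P_2$ be $R$ followed by $a$ and $a'$. Let $P_1$ be $P$ followed by an even path in $Z$ to the root of $Y_1$. This even path misses $a$ and $Z_a$, and by Lemma~\ref{lem:frame}(c) it meets $Y_1$ only in the root.
\end{proof}

\begin{theorem}\label{thm:twice}
If $\|\HH\|>k$, then there is an augmenting path using each color at most twice.
\end{theorem}

\begin{proof}
Assume that there is none. Start from the initial zoning and go through the colors one at a time, keeping the following invariant.

\begin{quote}
Any two different zones $Z_1,Z_2$ have stems $P_1,P_2$ such that $P_1\cup Z_1$ and $P_2\cup Z_2$ are disjoint, and their union uses only processed colors, each at most twice.
\end{quote}

To process color $i$, determine the type, source and target of all its runs with respect to the current zoning.

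No run is crossing. Otherwise the invariant gives disjoint even paths to the ends of its stopping edge, and we have the desired augmenting path. Also, no two growing runs have targets that are mates. Their sources would be different by $(**)$, and we would get an augmenting path with two edges of color $i$.

For each growing run, attach its target to its source with the stopping edge, as in Lemma~\ref{lem:moves}(a). For each closing run, make its target reachable by Lemma~\ref{lem:close}, and remove the target from $I$. This turns each zone $Z$ into a zone $Z^+$. By $(**)$, $Z^+$ has at most one edge of color $i$. The added vertices were on free edges, so the old stems still witness the invariant.

Consider a cutting run with source $X$, stopping edge $xa$, and $a\in V(Z)$. If $a$ were reachable in $Z^+$, we would get an augmenting path from $X$, $xa$, $Z^+$ and the stems of $X$ and $Z$. It would use each color at most twice, since the old zone $X$ has no edge of color $i$. So all targets of cutting runs are still unreachable, and we cut at all of them as in Lemma~\ref{lem:moves}(c).

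Let us check the invariant. For parts of different zones $Z_1^+$ and $Z_2^+$, extend the old stems inside these zones. For two parts of the same zone $Z^+$, take the vertex $a$ of Lemma~\ref{lem:sibling}. It is the target of a cutting run with stopping edge $xa$ and source $X\neq Z$. Take the stems of the old pair $Z,X$, and let $R$ be the stem of $X$ followed by an even path to $x$ in the old zone $X$. The lemma gives the required stems. The color $i$ occurs only on $xa$ and on at most one edge of $Z^+$.

Finally we count. The targets of growing and cutting runs are all different by $(*)$. The targets of closing runs lie in different zones by $(**)$. They became reachable, so none of them is the target of a cutting run. Hence the potential went up by $2|H_i|$. After the last color, $2\|\HH\|\leq2k$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:even}
If every set occurs an even number of times in $\HH$, and $\|\HH\|>2k$, then there is a rainbow augmenting path.
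\end{corollary}

\begin{proof}
Pair up equal sets, and apply Theorem~\ref{thm:twice} to one set from each pair. When a color is used twice, take one of the two edges from the other set of its pair.
\end{proof}

By Example~\ref{ex:strip}, both Theorem~\ref{thm:twice} and Corollary~\ref{cor:even} are sharp for even $k$.

\section{General families}

In Corollary~\ref{cor:even}, every run has a twin of another color, and each half of the augmenting path can use its own. In a general family we look for runs that merely have the same target. Zones are extended with blue colors, and the frames carrying them with red colors.

\begin{theorem}\label{thm:general}
If $\|\HH\|\geq4000\,k\log_2(4k)$, then there is a rainbow augmenting path.
\end{theorem}

\begin{proof}
Assume that there is none. Put $\ell=\log_2(4k)\geq2$, and delete paths until there are exactly $N=\lceil4000k\ell\rceil$. Since $N\leq2^{12}k\ell$, the number $L=\log_2N-4$ satisfies
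\[L\leq6+\ell+\log_2\ell\leq5\ell.\]

We start from the initial zoning and change it in rounds. In each round some colors are \emph{spent}. The invariant is now not symmetric.

\begin{quote}
For every ordered pair $(Z_1,Z_2)$ of different zones, there are a stem $P$ of $Z_1$ and a frame $D$, rooted in $S$ and carrying $Z_2$, such that $D$ is disjoint from $P\cup Z_1$, and $P\cup Z_1\cup D$ is rainbow and uses only spent colors.
\end{quote}

It holds at the start. Let $T$ be the number of paths of unspent colors. We show that if $T\geq64k$, then there is a round which keeps the invariant, raises the potential by some $g\geq1$, and lowers $T$ by at most $360Lg$. This is enough. The potential never exceeds $2k$, so after any number of rounds
\[T\geq N-720Lk\geq400k\ell\geq64k.\]
The rounds would therefore go on forever, which is impossible.

\smallskip
\emph{Choosing the colors.} Consider the $2T$ runs of unspent colors. None of them is crossing. Indeed, if $xy$ is the stopping edge of a crossing run with source $X$, and $y$ is in the zone $Z$, then the invariant for $(Z,X)$ gives a rainbow augmenting path through $xy$.

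A \emph{queue} is a nonempty set consisting of all these runs with a given type and target. By $(*)$ and $(**)$, the runs in a queue have different colors. There are at most $2k$ queues, since a free edge has two possible targets, and an inner vertex can be a target for two types. So the queues with fewer than $32$ runs hold at most $64k\leq T$ runs, and the other queues hold at least $T$.

There are three types, and at most $L$ powers of two between $32$ and $N$. Hence there are a type and a power of two $q\geq32$ such that the queues of that type with size in $[q,2q)$ hold at least $T/(3L)$ runs. Call these queues \emph{active}. There are at least $T/(6Lq)$ of them.

In each active queue we choose two subsets $Q_1,Q_2$, each containing at least a quarter of the queue. If at least half of its runs have the same source, let $Q_1=Q_2$ be the set of runs with one such source, and call the queue \emph{narrow}. Otherwise call it \emph{wide}. For a wide queue, put runs into $Q_1$, one source at a time, until $Q_1$ holds at least a quarter of the queue. Then $Q_1$ holds less than three quarters, and we let $Q_2$ be the rest.

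Independently, make each unspent color blue with probability $12/q$, red with probability $12/q$, and neither otherwise. An active queue is \emph{served} if each of $Q_1$ and $Q_2$ contains both a blue and a red run. This has probability at least
\[1-4(1-12/q)^{q/4}\geq1-4e^{-3}>4/5.\]
Let $\sigma$ be the number of served queues, and $C$ the number of paths that are blue or red. Then
\[\mathbb{E}[\sigma]>\frac{2T}{15Lq}
\qquad\text{and}\qquad
\mathbb{E}[C]=\frac{24T}{q}.\]
So there is an outcome with $C<180L\sigma$. Fix it, and spend all blue and red colors. It remains to raise the potential by at least $\sigma/2$ while keeping the invariant. There is one case for each type.

\smallskip
\emph{Closing.} For every served queue choose a blue and a red run. In each zone, apply Lemma~\ref{lem:close} to the chosen blue runs with that source, one after another. This is allowed because a frame still carries the old zone after edges between outer vertices are added. Then remove the $\sigma$ targets from $I$.

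Given a pair $(Z_1,Z_2)$ with witnesses $P,D$, keep $P$, and apply Lemma~\ref{lem:close} to $D$ with the chosen red runs whose source is $Z_2$. The new $D$ carries the new $Z_2$ by Lemma~\ref{lem:moves}(b). The edges added to $Z_1$ are blue, and they have different colors by $(**)$. The edges added to $D$ are red, and they also have different colors. So the invariant holds.

\smallskip
\emph{Growing.} Keep at least $\sigma/2$ served queues, no two of whose targets are mates. For each narrow one, choose a blue and a red run in $Q_1$. Attach its target to their common source with the blue stopping edge, and append the target to $I$. For each wide one, with target $y$, make the single vertex $y'$ a new zone. The result is a zoning, and each kept queue has raised the potential by at least one.

Let $(Y_1,Y_2)$ be an ordered pair of different zones of the new zoning. If $Y_1$ comes from an old zone, let $Z_1$ be that zone. If $Y_1$ comes from a wide queue, let $Z_1$ be the source of a blue run in that queue. Choose $Z_2$ in the same way for $Y_2$, with a red run. A served wide queue offers at least two different sources in blue, and at least two in red. So we can arrange that $Z_1\neq Z_2$. Let $P,D$ be the witnesses for the old pair $(Z_1,Z_2)$.

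If $Y_1$ comes from $Z_1$, keep $P$. If $Y_1=\{y'\}$ comes from a wide queue, extend $P$ through the old zone $Z_1$, along the blue stopping edge, and along $yy'$.

If $Y_2$ comes from $Z_2$, attach its new edges of $F$ to $D$ with the chosen red stopping edges. The result carries $Y_2$ by Lemma~\ref{lem:moves}(a). If $Y_2=\{y'\}$ comes from a wide queue, attach $yy'$ to $D$ with the red stopping edge. The result carries $Y_2$ by Lemma~\ref{lem:frame}(a).

The edges of $F$ added to the two sides are different and were free, so the sides remain disjoint. The new colored edges on the first side are blue and have source $Z_1$. Those on the second side are red and have source $Z_2$. By $(**)$ the union is rainbow.

\smallskip
\emph{Cutting.} Cut the zones at the $\sigma$ targets of the served queues. For parts of different old zones $Z_1,Z_2$, extend $P$ inside $Z_1$ and keep $D$, using Lemma~\ref{lem:moves}(c).

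For two parts $Y_1,Y_2$ of the same old zone $Z$, take the vertex $a$ of Lemma~\ref{lem:sibling}. Choose a blue run in its queue, with stopping edge $xa$ and source $X\neq Z$. Let $P,D$ be the witnesses for $(Z,X)$, and let $R$ be an even path to $x$ in $D$. The lemma gives stems such that $P_1\cup Y_1$ and $P_2\cup Y_2$ are disjoint. Their union is rainbow, since its only edge outside $P\cup Z\cup D$ is $xa$. Each $P_j\cup Y_j$ is a frame rooted in $S$ that carries $Y_j$. So the invariant holds for both orders of the pair.
\end{proof}

The purpose of the conjecture in \cite{ABCZ} was to show that $n$ matchings of size $n$ in any graph have a rainbow matching of size $n-\sqrt{2n}$, that is, a matching whose edges are taken from different given matchings. The bound $2n/3-1$ is proved there, and Munh\'a Correia, Pokrovskiy and Sudakov \cite{CPS} obtained $n-o(n)$ by another method. Theorem~\ref{thm:general} can be inserted into the argument of \cite{ABCZ}.

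\begin{corollary}
Any $n$ matchings of size $n$ in a graph have a rainbow matching of size at least $n-64\sqrt{n\log_2(4n)}$.
\end{corollary}

\begin{proof}
Let $F$ be a largest rainbow matching, of size $n-d$. Each of the $d$ unused matchings forms at least $d$ disjoint augmenting paths with $F$. Switching $F$ along a rainbow augmenting path of this family would give a larger rainbow matching. Hence $d^2<4000\,n\log_2(4n)$.
\end{proof}

\section{Open questions}

Two questions lie between these results and the conjecture.

\begin{question}
The logarithm in Theorem~\ref{thm:general} enters at one place, when a single range $[q,2q)$ of queue sizes is selected. Can queues of all sizes be served together? This would prove the conjecture up to a constant factor.
\end{question}

\begin{question}
Theorem~\ref{thm:simple} and Corollary~\ref{cor:even} both reach the bound $2k$ by charging at most four runs to each edge of $F$. The first needs no zones, and the second needs no marks. Is there a common generalization, for example to families where every edge outside $F$ is used by at most two sets?
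\end{question}

\begin{thebibliography}{9}

\bibitem{ABCHS}
R. Aharoni, E. Berger, M. Chudnovsky, D. Howard and P. Seymour,
\emph{Large rainbow matchings in general graphs},
European J. Combin. \textbf{79} (2019), 222--227.

\bibitem{ABCZ}
R. Aharoni, E. Berger, M. Chudnovsky and S. Zerbib,
\emph{Rainbow paths and large rainbow matchings},
Electron. J. Combin. \textbf{29} (2022), no.~1.

\bibitem{ABKK}
R. Aharoni, J. Briggs, J. Kim and M. Kim,
\emph{Badges and rainbow matchings},
Discrete Math. \textbf{344} (2021), no.~6.

\bibitem{BVW}
A. E. Brouwer, A. J. de Vries and R. M. A. Wieringa,
\emph{A lower bound for the length of partial transversals in a Latin square},
Nieuw Arch. Wisk. (3) \textbf{26} (1978), 330--332.

\bibitem{Ed}
J. Edmonds,
\emph{Paths, trees, and flowers},
Canad. J. Math. \textbf{17} (1965), 449--467.

\bibitem{FHW}
S. Fortune, J. Hopcroft and J. Wyllie,
\emph{The directed subgraph homeomorphism problem},
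Theoret. Comput. Sci. \textbf{10} (1980), 111--121.

\bibitem{CPS}
D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov,
\emph{Short proofs of rainbow matching results},
Int. Math. Res. Not. (2023).

\bibitem{W}
D. E. Woolbright,
\emph{An $n\times n$ Latin square has a transversal with at least $n-\sqrt n$ distinct symbols},
J. Combin. Theory Ser. A \textbf{24} (1978), 235--237.

\end{thebibliography}

\end{document}
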